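\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{definition}[lemma]{Definition}

\title{\bf A short proof of the $3/2$-approximation\\ for socially stable matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Hospitals/Residents problem under Social Stability (HRSS), any acceptable resident-hospital pair may be matched, but only a pair who know each other may block a matching. Askalidis, Immorlica, Kwanashie, Manlove and Pountourakis proved that finding a maximum socially stable matching is NP-hard, and that it can be approximated within $3/2$.

In this paper, we give a short, self-contained proof of their approximation theorem. The algorithm is one run of deferred acceptance, in which a resident applies once to a hospital that he knows and at most twice to any other. The ratio follows by adding two counting inequalities that hold for arbitrary capacities, so the proof needs no cloning of hospitals, alternating paths or matroid exchanges. We also shorten the analysis of the reduction that gives the corresponding lower bound.
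\end{abstract}

\section{Introduction}
Centralised matching schemes allocate agents on the basis of their preferences. The standard model is the \emph{Hospitals/Residents problem (HR)} of Gale and Shapley \cite{GS62}, where residents compete for a limited number of posts at each hospital. One normally asks for a \emph{stable} matching, in which no resident and hospital would both gain by making an arrangement of their own.

Askalidis et al.\ \cite{AIKMP13} pointed out that such an arrangement requires the two parties to be in contact. In their \emph{Hospitals/Residents problem under Social Stability (HRSS)}, only \emph{acquainted} pairs can upset a matching. Socially stable matchings need not all have the same size, and the problem of finding a largest one is called MAX HRSS. The main theorem of \cite{AIKMP13} (Theorem 5.6 in the arXiv version) states that MAX HRSS is approximable within $3/2$. Its proof first clones each hospital into single posts. It then runs a proposal algorithm with deletions and with the promotion rule of Kir\'aly \cite{Kir11}. Finally it excludes short alternating paths by a case analysis of the proposals that each post has accepted.

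Askalidis, Immorlica and Pountourakis \cite{AIP13} independently gave a shorter argument for the one-to-one case. They move unacquainted agents to the ends of the lists on one side, and rerun deferred acceptance each time an unmatched agent is promoted. Their analysis compares successive runs, using the fact that the order of proposals is irrelevant, and then considers alternating paths.

Yokoi \cite{Yok21}, working with ties, showed that promotions can be replaced by parallel copies of each pair, ranked once and for all. Cs\'aji, Kir\'aly and Yokoi \cite{CKY} extended this technique to interval orders and matroid constraints, a setting that includes HRSS. They use three copies of each pair and a new theorem on basis exchanges, and their algorithm takes linear time for ordinary capacities. The simplest earlier proof that we know is that of Cs\'aji \cite{Csa23}, whose model also includes HRSS. It uses four copies of each pair, interleaved in the preference lists according to numerical thresholds. The one-to-one case is analysed by alternating paths, and capacities are covered by a separate extension to matroids.

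In this paper, we simplify both the construction and the analysis. An acquainted pair gets one copy and an unacquainted pair gets two, with no thresholds or interleaving. We then compare the output with an optimal matching by counting pairs directly. The count needs no correspondence between the posts filled in the two matchings, because the one property of a hospital that it uses holds for \emph{all} of that hospital's assignees. This is why cloning, path decompositions and exchange theorems can all be dropped.

Several ingredients come from the work above. The second attempt is due to Kir\'aly \cite{Kir11}, the demotion of unacquainted applicants to \cite{AIKMP13,AIP13}, and the fixed symmetric ranking of copies to Yokoi \cite{Yok21}. Our construction can be seen as a pruning of those in \cite{CKY,Csa23}. The blocking pair that ends our proof is the one found in \cite{AIKMP13,AIP13}, and our count is an elementary relative of the pigeonhole argument for base-orderable matroids in \cite{Yok21}. Neither the ratio nor the linear running time is new.

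Section \ref{pre} fixes the notation. Section \ref{upper} contains the whole proof of the approximation theorem and relies on no outside result. Section \ref{lower}, which is independent of it, gives a shorter analysis of the hardness reduction in \cite{AIKMP13}. Section \ref{open} returns to the open problems of that paper.

\section{Preliminary definitions and results}
\label{pre}
An instance of HRSS has a set $R$ of residents, a set $H$ of hospitals, a set $\mathcal A\subseteq R\times H$ of \emph{acceptable} pairs and a set $A\subseteq\mathcal A$ of \emph{acquainted} pairs. The pairs in $\mathcal A\setminus A$ are \emph{unacquainted}. Every agent has a strict preference list of its acceptable partners, and every hospital $h$ has a positive integer capacity $c_h$. We put $n=|R|+|H|$ and $m=|\mathcal A|$.

A \emph{matching} is a set $M\subseteq\mathcal A$ in which each resident occurs at most once and each hospital $h$ at most $c_h$ times. We write $M(r)$ for the hospital of a matched resident $r$, and $M(h)$ for the set of assignees of $h$. The hospital $h$ is \emph{full} if $|M(h)|=c_h$, and \emph{undersubscribed} otherwise. An acceptable pair $(r,h)$ \emph{blocks} $M$ when both of the following hold:
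\begin{itemize}
\item $r$ is unmatched or prefers $h$ to $M(r)$;
\item $h$ is undersubscribed or prefers $r$ to some member of $M(h)$.
\end{itemize}
We call $M$ \emph{socially stable} if no acquainted pair blocks it. The restriction of MAX HRSS to unit capacities is called MAX SMISS.

For a set $X$ of residents, or a set $X$ of hospitals, let $M[X]$ denote the set of pairs of $M$ that contain a member of $X$. An agent at capacity in one matching cannot have more partners in another, so we have the following.

\begin{observation}
\label{count}
Let $M$ and $N$ be matchings. If $X$ is a set of residents matched in $M$, or a set of hospitals full in $M$, then $|N[X]|\le |M[X]|$.
\end{observation}

\section{Approximating MAX HRSS}

\subsection{Approximation}
\label{upper}
In the algorithm, a resident goes down his list, and then tries again at the hospitals with which he is unacquainted. A hospital gives an unacquainted resident his true rank only at the second attempt. The following definition makes this precise.

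\begin{definition}
\label{apps}
Every acceptable pair has an \emph{opening application} and a \emph{closing application}. These are one and the same application if the pair is acquainted, and two different applications otherwise.
\begin{enumerate}
\item The \emph{sequence} of a resident consists of his opening applications in the order of his preference list, followed by his other applications in any fixed order.
\item The \emph{ranking} of a hospital, from highest to lowest, consists of its closing applications in the order of its preference list, followed by its other applications in any fixed order.
\end{enumerate}
\end{definition}

Algorithm \ref{alg} is deferred acceptance \cite{GS62} run on these applications. It terminates because no application is sent twice. At all times each resident has at most one application held, and after each iteration each hospital $h$ holds at most $c_h$. Hence the output $M$ is a matching.

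\begin{algorithm}[ht]
\caption{approx-HRSS}
\label{alg}
\begin{algorithmic}[1]
\WHILE{some resident $r$ has no application held and has not finished his sequence}
  \STATE $r$ sends the next application in his sequence, and its hospital $h$ holds it;
  \IF{$h$ holds more than $c_h$ applications}
    \STATE $h$ rejects the held application that it ranks lowest;
  \ENDIF
\ENDWHILE
\STATE return the set $M$ of pairs that have an application held;
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{key}
Let $(r,h)$ be an acceptable pair.
\begin{enumerate}
\item[(i)] Suppose that its closing application was rejected, as happens whenever $r$ is unmatched in $M$. Then $h$ is full in $M$, and every resident in $M(h)$ is held by a closing application and is preferred by $h$ to $r$.
\item[(ii)] Suppose that its opening application was not rejected, as happens whenever $h$ is undersubscribed in $M$. Then $r$ is matched in $M$ by an opening application, either to $h$ or to a hospital that he prefers to $h$.
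\end{enumerate}
\end{lemma}

\begin{proof}
Just after rejecting an application, $h$ holds $c_h$ applications that it ranks higher. This stays true, since each later step at $h$ adds one application and removes the lowest. In particular, an undersubscribed hospital has rejected nothing. A resident moves past an application only when it is rejected. So he ends with the earliest unrejected application in his sequence, and is unmatched only if all of them were rejected. Both parts now follow from the orders in Definition \ref{apps}.
\end{proof}

\begin{lemma}
\label{stable}
The matching $M$ is socially stable.
\end{lemma}

\begin{proof}
An acquainted pair $(r,h)$ has a single application, which is both opening and closing. If it was rejected, then $h$ is full with residents that it prefers to $r$, by Lemma \ref{key}(i). If not, then $r$ has $h$ or a better hospital, by Lemma \ref{key}(ii). In neither case does $(r,h)$ block $M$.
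\end{proof}

The algorithm takes $O(n+m)$ time by the usual implementation of deferred acceptance. There are at most $2m$ applications. Each hospital marks those that it holds in an array indexed by rank. Once the hospital is full, the lowest rank held can only rise, so one upward scan of the array serves for all of its rejections.

\begin{theorem}
\label{main}
MAX HRSS is approximable within $3/2$. More precisely, Algorithm \ref{alg} returns in $O(n+m)$ time a socially stable matching $M$ such that $|N|\le\frac32|M|$ for every socially stable matching $N$.
\end{theorem}

\begin{proof}
Only the inequality remains to be proved. Let
\begin{align*}
X&=\{r\in R : (r,h')\in N \text{ for some $h'$ that is undersubscribed in $M$}\},\\
Y&=\{h\in H : (r',h)\in N \text{ for some $r'$ who is unmatched in $M$}\}.
\end{align*}
By Lemma \ref{key}, the residents in $X$ are matched in $M$ and the hospitals in $Y$ are full in $M$. A pair of $N$ either has its hospital full in $M$ or lies in $N[X]$. Likewise, it either has its resident matched in $M$ or lies in $N[Y]$. Applying Observation \ref{count} to each of these four classes gives
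\begin{equation}
\label{two}
|N|\le |M|+|M[X]| \qquad\text{and}\qquad |N|\le |M|+|M[Y]|.
\end{equation}

The sets $M[X]$ and $M[Y]$ are disjoint. For suppose that $(r,h)\in M$ with $r\in X$ and $h\in Y$, and take $h'$ and $r'$ as in the definitions of $X$ and $Y$. Here $h\neq h'$, since $h$ is full in $M$. By Lemma \ref{key}(ii) for $(r,h')$, the held application of $r$ is opening, and $r$ prefers $h$ to $h'$. By Lemma \ref{key}(i) for $(r',h)$, the same application is closing, and $h$ prefers $r$ to $r'$. Thus $(r,h)$ is acquainted and blocks $N$, a contradiction.

Adding the two inequalities in (\ref{two}) now gives $2|N|\le 3|M|$.
\end{proof}

The instance in Figure \ref{tight}, taken from \cite{AIKMP13}, illustrates the algorithm and attains the bound. Hospital $h_1$ holds $r_1$ and rejects the opening application of $r_2$, which is not closing. Then $r_2$ moves on to $h_2$, which rejects both applications of $r_3$. The output has size $2$, while $\{(r_1,h_3),(r_2,h_1),(r_3,h_2)\}$ is socially stable.

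\begin{figure}[ht]
\centering
\begin{tabular}{l@{\qquad\qquad}l}
residents' preferences & hospitals' preferences\\
$r_1: h_1~~h_3$ & $h_1: r_2~~r_1$\\
$r_2: h_1~~h_2$ & $h_2: r_2~~r_3$\\
$r_3: h_2$ & $h_3: r_1$
\end{tabular}
\caption{An instance with unit capacities and $A=\{(r_1,h_1),(r_1,h_3),(r_2,h_2)\}$.}
\label{tight}
\end{figure}

\subsection{Inapproximability}
\label{lower}
Askalidis et al.\ \cite{AIKMP13} also showed that $3/2$ is best possible under the Unique Games Conjecture (UGC), by adapting a reduction of Hoefer and Wagner \cite{HW13}. We keep their gadget and their symmetry claim. Ordering the edges of the graph, rather than its vertices, shortens the proof of that claim.

Let $\Gamma=(V,E)$ be a simple graph with independence number $\alpha$, and fix a linear order on $E$. For each $v\in V$, create residents $r_v,r'_v$ and hospitals $h_v,h'_v$ of capacity $1$, with preference lists
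\begin{align*}
r_v&:\ h_v,\ (h_u : uv\in E),\ h'_v & r'_v&:\ h_v\\
h_v&:\ r_v,\ (r_u : uv\in E),\ r'_v & h'_v&:\ r_v.
\end{align*}
The entries in parentheses follow the order of the edges $uv$. The acquainted pairs are $(r_u,h_v)$ and $(r_v,h_u)$ for each $uv\in E$.

\begin{lemma}
\label{red}
A maximum socially stable matching in this instance has size $|V|+\alpha$.
\end{lemma}

\begin{proof}
Given an independent set $S$, take the pairs $(r_v,h'_v)$ and $(r'_v,h_v)$ for $v\in S$, and $(r_v,h_v)$ for $v\notin S$. Every acquainted pair has a member who is matched to a first choice, so this matching of size $|V|+|S|$ is socially stable.

Conversely, let $M$ be socially stable. We claim that, for each $uv\in E$, it contains both or neither of $(r_u,h_v)$ and $(r_v,h_u)$. Take the earliest edge for which this fails, say with $(r_u,h_v)\in M$ and $(r_v,h_u)\notin M$. A partner that $r_v$ prefers to $h_u$ is either $h_v$, or some $h_t$ with $vt$ earlier than $uv$. In the latter case $(r_t,h_v)\in M$ by the choice of $uv$. Both cases are impossible, because $h_v$ is matched to $r_u$. In the same way $h_u$ has no partner that it prefers to $r_v$, because $r_u$ is matched to $h_v$. Hence the acquainted pair $(r_v,h_u)$ blocks $M$, a contradiction.

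By the claim, $r_v$ has an unprimed partner if and only if $h_v$ has one. Let $S$ be the set of vertices $v$ for which neither does. An edge $uv$ inside $S$ would give an acquainted blocking pair $(r_u,h_v)$, so $S$ is independent. There are $|V|-|S|$ pairs of unprimed agents in $M$, and every other pair of $M$ contains $r_v$ or $h_v$ for some $v\in S$. Therefore $|M|\le (|V|-|S|)+2|S|\le |V|+\alpha$.
\end{proof}

\begin{theorem}[\cite{AIKMP13}]
\label{hard}
MAX SMISS is NP-hard. Assuming the UGC, it is NP-hard to approximate within $3/2-\varepsilon$, for every $\varepsilon>0$.
\end{theorem}

\begin{proof}
Computing $\alpha$ is NP-hard, so Lemma \ref{red} gives the first statement. Khot and Regev \cite{KR08} proved that, under the UGC and for every fixed $\delta\in(0,\frac14)$, it is NP-hard to distinguish graphs with $\alpha\ge(\frac12-\delta)|V|$ from graphs with $\alpha\le\delta|V|$. By Lemma \ref{red} this gives a gap of $(\frac32-\delta)/(1+\delta)$, which tends to $3/2$ as $\delta\to0$.
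\end{proof}

A proof of the UGC has recently been announced \cite{OAI26}. We have not checked it, and so we keep the hypothesis in Theorem \ref{hard}.

\section{Open problems}
\label{open}
Among the questions raised in \cite{AIKMP13}, the extension of the $3/2$ bound to preference lists with ties was obtained by Cs\'aji \cite{Csa23}. Another question concerns the variant in which vacancies are public, so that an unacquainted pair may also block when its hospital is undersubscribed. Our proofs apply to this variant. A matching that is stable in this sense is socially stable. Moreover, no pair with an undersubscribed hospital blocks the output of Algorithm \ref{alg}, by Lemma \ref{key}(ii), or the matching built from $S$ in Lemma \ref{red}, where such a hospital is some $h'_v$ and $r_v$ has his first choice. Hence Theorems \ref{main} and \ref{hard} hold for the variant as well.

Our argument concerns size alone. It does not address the questions in \cite{AIKMP13} about egalitarian or minimum regret socially stable matchings, or about the structure of the set of all socially stable matchings.

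\begin{thebibliography}{10}

\bibitem{AIKMP13}
G.~Askalidis, N.~Immorlica, A.~Kwanashie, D.~F. Manlove and E.~Pountourakis.
Socially stable matchings in the Hospitals/Residents problem.
In \emph{Proceedings of WADS 2013}, LNCS 8037, pages 85--96. Springer, 2013. arXiv:1303.2041.

\bibitem{AIP13}
G.~Askalidis, N.~Immorlica and E.~Pountourakis.
Socially stable matchings. arXiv:1302.3309, 2013.

\bibitem{Csa23}
G.~Cs\'aji.
A simple 1.5-approximation algorithm for a wide range of maximum-size stable matching problems.
\emph{Mathematics of Operations Research}, doi:10.1287/moor.2024.0725. arXiv:2304.02558.

\bibitem{CKY}
G.~Cs\'aji, T.~Kir\'aly and Y.~Yokoi.
Maximum stable matching with matroids and partial orders. arXiv:2208.09583.
Preliminary version in \emph{Proceedings of SOSA 2023}, pages 103--113.

\bibitem{GS62}
D.~Gale and L.~S. Shapley.
College admissions and the stability of marriage.
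\emph{American Mathematical Monthly}, 69:9--15, 1962.

\bibitem{HW13}
M.~Hoefer and L.~Wagner.
Locally stable marriage with strict preferences.
In \emph{Proceedings of ICALP 2013}. Springer, 2013.

\bibitem{KR08}
S.~Khot and O.~Regev.
Vertex cover might be hard to approximate to within $2-\varepsilon$.
\emph{Journal of Computer and System Sciences}, 74(3):335--349, 2008.

\bibitem{Kir11}
Z.~Kir\'aly.
Better and simpler approximation algorithms for the stable marriage problem.
\emph{Algorithmica}, 60:3--20, 2011.

\bibitem{OAI26}
OpenAI.
The Unique Games Theorem.
Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem{Yok21}
Y.~Yokoi.
An approximation algorithm for maximum stable matching with ties and constraints.
arXiv:2107.03076, 2021.

\end{thebibliography}
\end{document}
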